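\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ww}{\mathfrak w}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\EE}{\mathscr E}
\newcommand{\BB}{\mathscr B}
\newcommand{\II}{\mathscr I}
\newcommand{\JJ}{\mathscr J}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ab}{\overline A}

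\begin{document}

\title{Abelian varieties and the depth of Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a geometrically simple abelian variety of dimension $g$ over a number field and let $\Gamma$ be a group of rational points. The depth of a prime $\pp$ is the largest $S$ such that $\#A(\F_\pp)$ annihilates $\Gamma$ modulo $\pp^S$. We prove unconditionally that the depth is bounded outside a set of primes of arbitrarily small density, with a power saving in $S$, in two cases. In the first, $A$ has complex multiplication over the ground field and $\Gamma$ is infinite. In the second, $A$ is arbitrary, $\Gamma$ has rank greater than $2g$, and anomalous primes are left out. This covers every elliptic curve over $\Q$ of rank at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $a\geq2$ be an integer. For an odd prime $p\nmid a$, the exponent of $p$ in $a^{p-1}-1$ is the valuation of the $p$-adic logarithm of $a$. It is called the depth of $p$, and the primes of depth at least two are the Wieferich primes to base $a$. One expects the depth to be $1$ for almost all $p$. Linear forms in $p$-adic logarithms give much less: using Yu's estimates \cite{yu}, Stewart \cite{st} obtained a bound of the shape $p\exp(-c\log p/\log\log p)\log a$.

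Recently it has become possible to treat all the primes of an interval at once. Matsusaka \cite{ma} introduced for this purpose a determinant which every exceptional prime divides to a high power, and Bachmann \cite{ba} used his method to show that there are infinitely many non-Wieferich primes to base $2$. Jaswal \cite{ja} then proved, for every base, that the primes of depth at least $S$ have upper density $O((\log S/S)^{1/2})$.

The corresponding question for elliptic curves goes back to Silverman \cite{si}. For a point $P\in E(\Q)$ of infinite order, the depth of $p$ is the largest $S$ with $\#E(\F_p)\cdot P\equiv0\pmod{p^S}$. Silverman deduced from the $abc$-conjecture that the depth is $1$ infinitely often if $j(E)$ is $0$ or $1728$; see \cite{vo} and \cite{km} for further work. Unconditionally, comparison with the height of $\#E(\F_p)\cdot P$ gives the bound $O(p^2/\log p)$. For the least depth of $r$ independent points, the box principle improves this to $O(p^{2/r}/\log p)$. We know of no earlier unconditional result, for a given group of points on an abelian variety, that bounds the depth by a constant on a set of primes of positive density. Jaswal's argument uses that $\#\mathbb G_m(\F_p)-p$ is constant and that the height of $a^n$ is linear in $n$. Both properties fail for elliptic curves.

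The aim of this paper is to prove the analogue of Jaswal's theorem for all points of infinite order on simple abelian varieties with complex multiplication, and for groups of rank greater than twice the dimension on arbitrary simple abelian varieties. We do not reach groups of rank one or two on elliptic curves without complex multiplication, and we do not prove that the depth is infinitely often equal to $1$.

As in \cite{ma,ba,ja}, we play the size of one interpolation determinant, in the sense of Laurent \cite{la}, against its divisibility by many primes. For $\mathbb G_m$ our matrix would be essentially the transpose of Jaswal's. The divisibility arises as follows. Let $F$ be the Frobenius endomorphism modulo $p$. The isogeny $1-F$ lifts to an isogeny $\varphi\colon A\to A'$ over $\Z_p$, and if $p$ has large depth then $\varphi$ annihilates our points modulo a large power $p^S$. In general $A'$ is not isomorphic to $A$ and varies with $p$. However, $A$ and $A'$ have the same reduction, and so $A'$ receives modulo $p^S$ a map from the universal vector extension of $A$, a group which does not depend on $p$. This is an instance of the crystalline nature of that extension, due to Grothendieck, Mazur and Messing \cite{mm}. Our main step is to turn this map into an equation of degree $O(p)$ on $A$, of bounded degree on the base of the extension, and of degree $O(S)$ on its fibres.

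The results are stated in Section 2. Section 3 contains the facts we need on vector extensions, formal groups, the graph of $1-F$, denominators and zero estimates. In Section 4 we construct the equation just mentioned, estimate the determinant at the archimedean places and at the primes of large depth, show that it can be chosen non-zero, and fix the parameters.

\section{New results}

Let $k$ be a number field, $A$ an abelian variety of dimension $g\geq1$ over $k$, and $\Gamma$ a subgroup of $A(k)$. For a prime $\pp$ of good reduction, with residue field $\F_\pp$ of characteristic $p$, put $N_\pp=\#A(\F_\pp)$. The \emph{depth} of $\pp$ is
$$e_\pp(\Gamma)=\sup\{S\geq1:\ N_\pp\gamma=0\text{ in }A(\OO_k/\pp^S)\text{ for all }\gamma\in\Gamma\}.$$
We call $\pp$ \emph{anomalous} if $p\mid N_\pp$. Densities are taken among all primes of $k$, ordered by norm.

\begin{theorem}\label{t1}
Suppose that $A$ is geometrically simple and that $\Gamma$ has rank $r>2g$. There is a constant $c=c(A,k,\Gamma)$ such that, for every $S\geq2$, the non-anomalous primes $\pp$ with $e_\pp(\Gamma)\geq S$ have upper density at most
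$$c\,S^{-(r-2g)/(r+2g)}\log S.$$
\end{theorem}

With complex multiplication one point suffices, and no primes have to be left out.

\begin{theorem}\label{t2}
Suppose that $A$ is geometrically simple and that $K=\End_k(A)\otimes\Q$ is a field of degree $2g$. Suppose that $\Gamma$ spans a $K$-subspace of dimension $s\geq1$ in $A(k)\otimes\Q$. There is a constant $c=c(A,k,\Gamma)$ such that, for every $S\geq2$, the primes $\pp$ with $e_\pp(\Gamma)\geq S$ have upper density at most
$$c\,S^{-s/(s+1)}\log S.$$
\end{theorem}

The exponent $s/(s+1)$ is the one obtained in \cite{ja} for $s$ multiplicatively independent rational numbers. For elliptic curves over $\Q$ we get the following.

\begin{corollary}\label{cor}
Let $E$ be an elliptic curve over $\Q$ and let $S\geq2$.

{\rm 1.} Suppose that $E(\Q)$ has rank $r\geq3$. Then the primes $p$ for which $p^S$ divides the index of the closure of $E(\Q)$ in $E(\Q_p)$ have upper density $O_E(S^{-(r-2)/(r+2)}\log S)$.

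{\rm 2.} Suppose that $E$ has complex multiplication and that $P\in E(\Q)$ has infinite order. Then the primes $p$ of good ordinary reduction with $\#E(\F_p)\cdot P\equiv0\pmod{p^S}$ have upper density $O_{E,P}(S^{-1/2}\log S)$.
\end{corollary}

In what follows, the constants $c_1,c_2,\ldots$ and those implied by $\ll$ depend only on $A$, $k$, $\Gamma$ and on choices made once for them. In particular they do not depend on $S$ or on $\pp$. A dependence on $S$ is always indicated.

\section{Background and preliminaries}

\subsection{Vector extensions}\label{vec}

Let $A^\natural$ be the universal vector extension of $A$ (see \cite{mm}). It is an extension of $A$ by $\Ga^g$, and the $g$ components of its class as a torsor form a basis of $H^1(A,\OO_A)$. It follows that $\Hom(A^\natural,\Ga)=0$. Indeed, a homomorphism $A^\natural\to\Ga$ splits the push-out along its restriction to $\Ga^g$. This restriction is therefore zero, and the homomorphism factors through $A$.

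We regard $\Lie A$ as a vector group and use one of the two groups
$$\text{(I)}\quad B=A^\natural\times\Lie A,\ \ d=2g;\qquad\qquad\text{(II)}\quad B=A\times\Lie A,\ \ d=g.$$
In both cases we have an exact sequence
$$0\longrightarrow U\longrightarrow B\stackrel{\pi}{\longrightarrow}A\longrightarrow0,\qquad U\cong\Ga^d.$$
Let $\eta\colon B\to\Lie A$ be the second projection. Fix a linear map $\sigma\colon\Lie A\to\Lie B$ such that $d\pi\circ\sigma$ and $d\eta\circ\sigma$ are both the identity. For $v\in\Lie A$, let $D_v$ be the invariant vector field on $B$ given by $\sigma(v)$. Thus $D_v\eta=v$.

\begin{lemma}\label{dense}
The analytic subgroup $\exp_B\sigma(\Lie A_\C)$ is Zariski dense in $B_\C$.
\end{lemma}

\begin{proof}
Its closure $B'$ maps onto $A$, so $B/B'$ is a quotient of $U$ and hence a vector group. Every homomorphism $B\to\Ga$ factors through $\eta$, and $\eta(B')=\Lie A$. Therefore $B/B'=0$.
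\end{proof}

A section of $\pi$ over an open set $\Omega\subset A$ identifies $\pi^{-1}(\Omega)$ with $\Omega\times\Ga^d$. We call the resulting functions $\xi_1,\ldots,\xi_d$ \emph{fibre coordinates}. Another section changes them by adding functions on $\Omega$. Hence the polynomials of degree at most $j$ in the $\xi_i$ form a subsheaf $\EE_j$ of $\pi_*\OO_B$. It is a vector bundle of rank $\binom{j+d}{d}$, it is a successive extension of copies of $\OO_A$, and $\EE_j=\operatorname{Sym}^j\EE_1$. Translations by $U$ commute with $D_v$ and change $\xi_i$ by constants, so
\begin{equation}\label{der}
D_v\xi_i\in\OO_A(\Omega).
\end{equation}

\subsection{The exponential on nilpotent ideals}

Let $A'$ be an abelian scheme over $\Z_p$. Denote by $\omega'$ its invariant differential form with values in $\Lie A'$ that is the identity at the origin.

\begin{lemma}\label{exp}
Let $\mathfrak a$ be an ideal of a $\Z_p$-algebra $O$ with $\mathfrak a^{p-1}=0$. There is an isomorphism of groups
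$$\exp\colon\mathfrak a\otimes\Lie A'\longrightarrow\ker\big(A'(O)\to A'(O/\mathfrak a)\big),$$
functorial in $(O,\mathfrak a)$, such that $(\exp x)^*\omega'=dx$.
\end{lemma}

\begin{proof}
The differential of the logarithm of the formal group of $A'$ is $\omega'$, which has integral coefficients. So the terms of degree less than $p$ of the logarithm, and hence of the exponential, are integral. Truncate both series there. The required identities then hold up to terms of degree at least $p-1$, and these vanish on $\mathfrak a$.
\end{proof}

\subsection{The graph of $1-F$}

We use the Riemann--Roch theorem and the vanishing of the higher cohomology of ample line bundles on abelian varieties \cite[\S16]{mu}.

\begin{lemma}\label{graph}
Let $\Ab$ be an abelian variety of dimension $g$ over $\F_p$, with Frobenius endomorphism $F$, and let $\LL$ be a very ample line bundle on $\Ab$. Let $\II_0$ be the ideal sheaf of
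$$Y_0=\{(y,(1-F)y)\}\subset\Ab\times\Ab.$$
If $L\geq4g(p+1)$ and $\MM=\LL^L\boxtimes\LL$, then $H^1(\II_0\otimes\MM)=0$ and $H^0(\II_0\otimes\MM)\neq0$.
\end{lemma}

\begin{proof}
Put $\NN=(1-F)^*\LL$. Since $H^1(\MM)=0$, we have to show that the restriction map to $Y_0$,
\begin{equation}\label{res}
H^0(\LL^L)\otimes H^0(\LL)\longrightarrow H^0(\LL^L\otimes\NN),
\end{equation}
is surjective and not injective.

We have $F^*\LL\cong\LL^p$. By the parallelogram law, $\LL^{2(p+1)}\otimes\NN^{-1}$ is numerically equivalent to $(1+F)^*\LL$, and so it is ample. Hence $\LL^L\otimes\NN^{-i}$ is ample for $i\leq g$, and $H^i(\LL^L\otimes\NN^{-i})=0$ for all $i\geq1$. Let $\psi$ be the composite of $1-F$ with the projective embedding given by $\LL$. It is a finite morphism, and we have just shown that $\psi_*\LL^L$ is $0$-regular. By the Castelnuovo--Mumford lemma \cite[Lecture 14]{mu2}, the map \eqref{res} is surjective.

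Let $\chi=h^0(\LL)\geq2$. The source of \eqref{res} has dimension $\chi^2L^g$. The target has dimension at most
$$\chi(L+2p+2)^g\leq\chi L^g\Big(1+\frac1{2g}\Big)^g<2\chi L^g.\qedhere$$
\end{proof}

\subsection{Denominators}

We shall expand abelian integrals in algebraic local parameters, in order to avoid factorials. This is Chudnovsky's device, as used in \cite{dh}. It rests on the following fact.

\begin{lemma}\label{den}
For positive integers $j$ and $T$, put $\delta_j(T)=\prod_{i=1}^j\operatorname{lcm}(1,\ldots,\lfloor T/i\rfloor)$. Then $\log\delta_j(T)\leq2T(1+\log j)$. Every product of at most $j$ positive integers with sum at most $T$ divides $\delta_j(T)$.
\end{lemma}

\begin{proof}
The first assertion follows from $\log\operatorname{lcm}(1,\ldots,x)\leq2x$. For the second, fix a prime $q$ and order the factors by decreasing $q$-adic valuation. If the $i$-th has valuation $v$, then $iq^v\leq T$.
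\end{proof}

\subsection{A zero estimate}

Let $G_1,G_2$ be connected commutative algebraic groups over $\C$, each embedded in a projective space, and let $G=G_1\times G_2$ have dimension $n$. For a connected algebraic subgroup $H$ put
$$\mathcal H(H;D_1,D_2)=\sum_{i+j=\dim H}\binom{i+j}{i}\deg_{i,j}(H)\,D_1^iD_2^j.$$
Here $\deg_{i,j}(H)$ is the number of points of $H$ on $i$ general hyperplanes from the first factor and $j$ from the second.

\begin{proposition}[Philippon {\cite[Th\'eor\`eme 2.1]{ph}}]\label{phil}
Let $\Sigma$ be a finite subset of $G$ containing $0$, let $\ww$ be a subspace of $\Lie G$, and let $T'\geq0$ be an integer. Suppose that a form of bidegree $(D_1,D_2)$, not identically zero on $G$, vanishes to order at least $nT'+1$ along $\ww$ at every sum of $n$ elements of $\Sigma$. Then there is a connected algebraic subgroup $H\neq G$ such that
$$\binom{T'+\kappa}{\kappa}\cdot\#\big((\Sigma+H)/H\big)\cdot\mathcal H(H;D_1,D_2)\leq C\,\mathcal H(G;D_1,D_2).$$
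Here $\kappa=\dim\ww/(\ww\cap\Lie H)$, and $C$ depends only on the embedded group $G$.
\end{proposition}

\section{Proofs}

\subsection{Reduction to dyadic intervals}

From now on $A$ is geometrically simple. We call a prime $\pp$ of $k$ \emph{split} if $k_\pp=\Q_p$. The split primes have density one. Both theorems follow from the next statement.

\begin{proposition}\label{main}
Let $\Gamma$ be free with basis $P_1,\ldots,P_r$, and let $d$ be as in case {\rm(I)} or {\rm(II)} of Section \ref{vec}. In case {\rm(II)} suppose that $\End_k(A)$ is the maximal order of a field of degree $2g$. Suppose that
$$\theta:=1-\frac{2d}{r+2g}>0.$$
For integers $S$ and $X$, let $\mathcal P(S,X)$ be the set of split primes $\pp$ of good reduction such that $X<p\leq2X$ and $e_\pp(\Gamma)\geq S+g$, where in case {\rm(I)} the anomalous primes are omitted. If $S\geq c_1$ and $X$ is large enough in terms of $S$, then
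$$\sum_{\pp\in\mathcal P(S,X)}\log p\ll XS^{-\theta}\log S.$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By summation over dyadic intervals and the prime ideal theorem, the proposition gives upper density $\ll S^{-\theta}\log S$. The shift from $S$ to $S+g$, and the bounded values of $S$, affect only the constant. Replacing $\Gamma$ by a free subgroup of the same rank does not decrease any depth. Thus case (I) gives Theorem \ref{t1}.

For Theorem \ref{t2}, note that an isogeny preserves $N_\pp$, and induces an isomorphism of formal groups at the primes not dividing its degree. It therefore changes only finitely many depths, and we may assume that $\End_k(A)=\OO_K$. The group $\OO_K\Gamma$ has the same depths as $\Gamma$ and has rank $r=2gs$. Case (II) applies with $\theta=s/(s+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A prime $p\geq7$ is anomalous only if $\#E(\F_p)=p$. Such primes have density zero. Without complex multiplication this is contained in \cite[Th\'eor\`eme 20]{se}. With complex multiplication it holds because $4p-1$ must be a fixed integer times a square. For the other primes $p\geq7$ of good reduction we have $E(\Q_p)\cong E(\F_p)\times\Z_p$, and the $p$-part of the index in question is $p^{e_p(E(\Q))-1}$. So the first statement follows from Theorem \ref{t1}.

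For the second, apply Theorem \ref{t2} over the field of complex multiplication. The ordinary primes split in this field.
\end{proof}

The rest of the paper is the proof of Proposition \ref{main}. We fix $S$, let $X$ be large in terms of $S$, and put
$$L=8g(X+1),\qquad n=\dim(A\times B)=2g+d.$$
For $X<p\leq2X$ we then have $L\geq4g(p+1)$ and $S\leq p-1$.

\subsection{Embeddings and integral models}\label{models}

The group $B$ is open in the projective bundle $\overline B=\mathbb P(\EE_1)$ over $A$. Fix a symmetric very ample line bundle $\LL$ on $A$, positive enough for $\OO_{\overline B}(1)\otimes\pi^*\LL$ to be very ample. We embed $A$ and $B$ by these two bundles. The sections of the $j$-th power of the second one form the space $H^0(A,\LL^j\otimes\EE_j)$.

Choose a ring $\oo=\OO_k[1/N]$ with the following properties. We keep the same letters for the models over $\oo$.
\begin{enumerate}
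\item[(a)] $A$ extends to an abelian scheme and $B$ to an extension of it by $\Ga^d$. The module $\Lie A$ is free, and $\sigma$ and $\eta$ are defined over $\oo$.
\item[(b)] $\LL$ extends to a very ample line bundle, and $H^0(A,\LL)$ has a basis $x_0,\ldots,x_\nu$.
\item[(c)] There is an affine open set $\Omega\subset A$, containing the zero section, on which $x_0$ does not vanish. It carries \'etale coordinates $t=(t_1,\ldots,t_g)$ vanishing on the zero section. Over $\Omega$ there are fibre coordinates $\xi_1,\ldots,\xi_d$ vanishing on the zero section of $B$.
\item[(d)] In case (I) there is a finite affine cover $(\Omega_i)$ of $A$, with fibre coordinates $\zeta^{(i)}=(\zeta^{(i)}_1,\ldots,\zeta^{(i)}_g)$ for $A^\natural$ over $\Omega_i$. The $g$ components of the cocycle $(\zeta^{(i)}-\zeta^{(j)})$ form a basis of $H^1(A,\OO_A)$, and this remains true after any base change.
\end{enumerate}
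None of these choices depends on $S$ or $X$. For $j=1,2$ put
$$V_j=H^0(A,\LL^{jL})\otimes_\oo H^0(A,\LL^j\otimes\EE_{jS}).$$
Elements of $V_j$ are sections of a line bundle on $A\times B$, and $V_1\cdot V_1\subset V_2$. The sheaves involved have no higher cohomology on any fibre. So $V_j$ is a projective $\oo$-module whose formation commutes with base change. Its rank is
$$\rho_j=(\nu+1)^2j^{2g}L^g\binom{jS+d}{d},$$
and hence
\begin{equation}\label{ranks}
\rho_2\leq2^{2g+d}\rho_1.
\end{equation}

\subsection{Lifting $1-F$}

In this subsection and the next we fix $\pp\in\mathcal P(S,X)$. Put $\Lambda=\oo/\pp^S=\Z/p^S\Z$, and let $\Ab$ be the reduction of $A$ modulo $\pp$.

\begin{lemma}\label{iso}
There are an abelian scheme $A'$ over $\Z_p$ with special fibre $\Ab$ and an \'etale isogeny $\varphi\colon A_{\Z_p}\to A'$ reducing to $1-F$, such that $\varphi(\gamma)=0$ in $A'(\Lambda)$ for all $\gamma\in\Gamma$. In case {\rm(II)} one can take $A'=A_{\Z_p}$.
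\end{lemma}

\begin{proof}
The isogeny $1-F$ is \'etale, with kernel $\Ab(\F_p)$.

In case (I), $N_\pp$ is prime to $p$, so $A[N_\pp]$ is finite \'etale over $\Z_p$. The group $\Ab(\F_p)$ lifts uniquely to a constant subgroup of it. Let $\varphi$ be the quotient map by this subgroup. The image of $\gamma\in\Gamma$ in $A(\Lambda)$ lies in $A[N_\pp](\Lambda)$. It is therefore determined by its reduction, and lies in the subgroup.

In case (II), the field $\End_k(A)\otimes\Q$ has degree $2g$, so it is its own commutant in $\End(\Ab)\otimes\Q$. As $F$ commutes with it and is integral, $F$ is the reduction of some $\varpi\in\End_k(A)$. Take $\varphi=1-\varpi$. Then $\varphi(\gamma)$ lies in the formal group and $N_\pp\varphi(\gamma)\equiv0\pmod{p^{S+g}}$. For large $p$ we have $N_\pp\leq(1+\sqrt p)^{2g}<p^{g+1}$. Hence $\varphi(\gamma)\equiv0\pmod{p^S}$.
\end{proof}

We now construct a map from $B_\Lambda$ to $A'_\Lambda$. To record its degree along the fibres of $\pi$, consider the sheaf of $\OO_{A_\Lambda}$-algebras
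$$\BB=\sum_{j\geq0}p^j\EE_j\ \subset\ \pi_*\OO_{B_\Lambda}$$
and its ideals $\JJ_j=\BB\cap p^j\pi_*\OO_{B_\Lambda}$. In fibre coordinates, $\JJ_j$ consists of the polynomials $\sum_\mu u_\mu\xi^\mu$ in which $u_\mu$ is divisible by $p^{\max(j,|\mu|)}$. It follows that
\begin{equation}\label{filt}
\BB\subset\EE_S,\qquad\JJ_1^S=\JJ_S=0,\qquad\JJ_j/\JJ_{j+1}\cong\EE_j|_{\Ab}\quad(0\leq j<S).
\end{equation}
In particular $\BB/\JJ_1=\OO_{\Ab}$. Thus the relative spectrum $B^0$ of $\BB$ is a nilpotent thickening of $\Ab$, and $\pi$ factors as $B_\Lambda\to B^0\to A_\Lambda$.

\begin{lemma}\label{W}
There is a $\Lambda$-morphism $W\colon B^0\to A'_\Lambda$ which is the identity on $\Ab$ and which, when regarded as a map on $B_\Lambda$, satisfies $W(0)=0$ and
$$\langle W^*\omega',D_v\rangle=d\varphi(v)\qquad\text{for all }v\in\Lie A_\Lambda.$$
\end{lemma}

\begin{proof}
Since $S\leq p-1$, Lemma \ref{exp} applies to $\JJ_1$ and to the ideals generated by $p$. We first find a morphism $W_0\colon B^0\to A'_\Lambda$, equal to the identity on $\Ab$, such that
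\begin{equation}\label{const}
\langle W_0^*\omega',D_v\rangle=\lambda(v)
\end{equation}
for a linear map $\lambda\colon\Lie A_\Lambda\to\Lie A'_\Lambda$ that reduces to the identity modulo $p$. In case (II) the projection $B^0\to A_\Lambda$ has this property.

In case (I), as $A'$ is smooth and $\Omega_i$ is affine, the inclusion of $\Omega_{i,\F_p}$ in $\Ab$ lifts to a morphism $\iota_i\colon\Omega_{i,\Lambda}\to A'_\Lambda$. On overlaps we have $\iota_i-\iota_j=\exp(u_{ij})$, where $(u_{ij})$ is a cocycle with values in $p\OO_{A_\Lambda}\otimes\Lie A'$. Now $p\OO_{A_\Lambda}\cong\OO_{A_\Lambda}/p^{S-1}$. By (d), there is a linear map $b\colon\Lambda^g\to\Lie A'_\Lambda$ such that $(u_{ij})$ differs from $(pb(\zeta^{(i)}-\zeta^{(j)}))$ by a coboundary. After changing the lifts $\iota_i$ we may assume that this coboundary is zero. The components of $pb(\zeta^{(i)})$ are sections of $\JJ_1$, so the maps
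$$\iota_i-\exp\big(pb(\zeta^{(i)})\big)$$
glue to a morphism $W_0\colon B^0\to A'_\Lambda$ that is the identity on $\Ab$. Over $\Omega_i$ we have
$$\langle W_0^*\omega',D_v\rangle=\langle\iota_i^*\omega',v\rangle-pb(D_v\zeta^{(i)}).$$
By \eqref{der}, the right side is a function on $\Omega_{i,\Lambda}$. Hence the left side is a global function on $A_\Lambda$, that is, a constant. Modulo $p$ it equals $v$. This proves \eqref{const}.

Since $dF=0$, the map $d\varphi$ also reduces to the identity. So $d\varphi-\lambda=pb'$ for some linear map $b'$. The point $W_0(0)\in A'(\Lambda)$ reduces to zero. As $D_v\eta=v$, the morphism
$$W=W_0-W_0(0)+\exp\big(pb'(\eta)\big)$$
has the required properties.
\end{proof}

\subsection{The auxiliary section}

Let $\Psi=\varphi\circ\pr_1-W\circ\pr_2\colon A_\Lambda\times B_\Lambda\to A'_\Lambda$, and let $Y=\Psi^{-1}(0)$ as a closed subscheme. For $v\in\Lie A$, let $\partial_v$ be the invariant vector field on $A\times B$ given by $(v,\sigma(v))$.

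\begin{proposition}\label{aux}
The scheme $Y$ contains $(\gamma,0)$ for every $\gamma\in\Gamma$, and its ideal sheaf is stable under all $\partial_v$. There is a section $f\in V_1\otimes\Lambda$ which vanishes on $Y$ and is non-zero modulo $p$.
\end{proposition}

\begin{proof}
By Lemmas \ref{iso} and \ref{W} we have $\Psi(\gamma,0)=0$ and $\langle\Psi^*\omega',\partial_v\rangle=0$. The components of $\omega'$ generate the cotangent sheaf of $A'$, so $\partial_v$ annihilates every function pulled back by $\Psi$. This proves the first two assertions.

The scheme $Y$ is the inverse image of
$$Y^0=A_\Lambda\times_{A'_\Lambda}B^0\ \subset\ A_\Lambda\times B^0.$$
Since $\varphi$ is \'etale, $Y^0$ is flat over $B^0$. Its restriction over $\Ab\subset B^0$ is the graph $Y_0$ of Lemma \ref{graph}. The ideal sheaf $\II$ of $Y^0$ is therefore flat over $B^0$, and $\II/\JJ_1\II=\II_0$. By flatness and \eqref{filt},
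$$\JJ_j\II/\JJ_{j+1}\II\cong\II_0\otimes\pr_2^*(\EE_j|_{\Ab})\qquad(0\leq j<S).$$
So $\JJ_1\II$ is a successive extension of copies of $\II_0$.

Let $\MM=\LL^L\boxtimes\LL$. By Lemma \ref{graph} we get $H^1(\JJ_1\II\otimes\MM)=0$, and there is a non-zero $f_0\in H^0(\II_0\otimes\MM)$. Hence $f_0$ lifts to some $f\in H^0(\II\otimes\MM)$. Since $\BB\subset\EE_S$, we may regard $f$ as an element of $V_1\otimes\Lambda$. Since $\JJ_1\subset p\EE_S$, its reduction modulo $p$ is $f_0$.
\end{proof}

\subsection{The matrix and its size}\label{matrix}

Let $R$ and $T$ be positive integers, and put
$$\Gamma(R)=\{s_1P_1+\cdots+s_rP_r:\ 0\leq s_i\leq R\}.$$
Let $e(t)\in A(\oo[[t]])$ be the tautological point of the formal group. Let $z(t)\in\Lie A\otimes k[[t]]$ be its logarithm, and put
$$\tilde e(t)=\exp_B\sigma(z(t))\in B(k[[t]]).$$
Then $\pi(\tilde e(t))=e(t)$.

Fix finitely many systems of bihomogeneous forms over $\OO_k$ that represent the addition of $A_k$ on open sets covering $A_k\times\{0\}$. A point $\gamma\in\Gamma(nR)$ has height $\ll R^2$. So it has homogeneous coordinates in $\OO_k$ all of whose conjugates are at most $\exp(c_2R^2)$ in absolute value. Choose a system that is valid at $(\gamma,0)$, and substitute in it these coordinates and the coordinates $x_i/x_0$ of $e(t)$. We obtain a vector $x_\gamma(t)\in\oo[[t]]^{\nu+1}$ which represents $\gamma+e(t)$ over $k[[t]]$, with $x_\gamma(0)\neq0$.

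For large $L$, the module $H^0(A,\LL^{2L})$ is generated by the monomials of degree $2L$ in $x_0,\ldots,x_\nu$. For a form $Q$ of this degree and for $w\in H^0(A,\LL^2\otimes\EE_{2S})$, put
$$(Q\otimes w)_\gamma(t)=Q(x_\gamma(t))\cdot(w/x_0^2)(\tilde e(t)).$$
By linearity this defines $h_\gamma(t)\in k[[t]]$ for every $h\in V_2$. Let $\ell_{\gamma,\tau}(h)$ be its coefficient of $t^\tau$.

Fix a finite set of generators $w$ of $H^0(A,\LL^2\otimes\EE_{2S})$, independently of $X$. Their products with the monomials of degree $2L$ form a generating set $\mathcal G$ of $V_2$. Our matrix is
$$M=\big(\ell_{\gamma,\tau}(h)\big),\qquad\gamma\in\Gamma(nR),\quad|\tau|<T,\quad h\in\mathcal G,$$
with rows indexed by $(\gamma,\tau)$. It does not depend on $\pp$.

\begin{proposition}\label{size}
There is a positive integer $D$ such that the entries of $DM$ lie in $\OO_k$, and all their conjugates have absolute value at most
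$$\exp\big(c_3(LR^2+T\log S)+O_S(1)\big).$$
\end{proposition}

\begin{proof}
The ring $\OO(\Omega_k)$ is finitely generated and consists of algebraic power series in $t$. By Eisenstein's theorem there is a fixed integer $q\geq1$ such that $u(qt)$ has bounded denominators for every $u\in\OO(\Omega_k)$. There is also a fixed closed polydisc around $0$, near which all conjugates of all these series are holomorphic.

The coordinates of $x_\gamma(t)$ are linear combinations of finitely many fixed elements of $\OO(\Omega_k)$. The coefficients lie in $\OO_k$ and have conjugates bounded by $\exp(O(R^2))$. So for a monomial $Q$ of degree $2L$, the series $Q(x_\gamma(qt))$ has denominator dividing $q_1^{2L}$ for a fixed integer $q_1$. The conjugates of $Q(x_\gamma(t))$ are bounded by $\exp(O(LR^2))$ on the polydisc.

By \eqref{der}, the partial derivatives of $\xi_i(\tilde e(t))$ lie in $\OO(\Omega_k)$. Thus this series, which has no constant term, converges on the polydisc together with its conjugates. By Euler's identity, the coefficients of $t^\tau$ in $\xi_i(\tilde e(qt))$ have bounded denominators after multiplication by $|\tau|$. Each $w/x_0^2$ is a polynomial of degree at most $2S$ in the $\xi_i$ with coefficients in $\OO(\Omega_k)$. So the conjugates of $(w/x_0^2)(\tilde e(t))$ are $O_S(1)$ on the polydisc.

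By Lemma \ref{den} we can therefore take
$$D=q_2\,q_1^{2L}\,q^T\,\delta_{2S}(T)$$
with an integer $q_2=O_S(1)$. The bound follows from Cauchy's inequalities.
\end{proof}

\subsection{Divisibility}

\begin{proposition}\label{div}
Let $\Delta$ be a minor of size $\rho_2$ of $DM$. Then for every $\pp\in\mathcal P(S,X)$,
$$v_\pp(\Delta)\geq\rho_1(S-T/X).$$
\end{proposition}

\begin{proof}
Let $f$ be the section given by Proposition \ref{aux}. The special fibre of $A\times B$ is integral, so multiplication by $f$ is injective from $V_1\otimes\F_p$ to $V_2\otimes\F_p$. Hence $V_2\otimes\Z_p$ has a basis whose first $\rho_1$ elements are multiples of $f$ modulo $p^S$. Let $h$ be one of these $\rho_1$ elements. We claim that
\begin{equation}\label{small}
v_p(\ell_{\gamma,\tau}(h))\geq S-T/X\qquad(\gamma\in\Gamma(nR),\ |\tau|<T).
\end{equation}

Choose a coordinate $x_i$ that does not vanish at the reduction of $\gamma$. Dividing $h$ by $x_i^{2L}\boxtimes x_0^2$, we get a function $u$ that is regular near the $\Z_p$-point $(\gamma,0)$ of $A\times B$. Modulo $p^S$ it lies in the ideal of $Y$. Let $\partial_1,\ldots,\partial_g$ be the fields $\partial_v$ for a basis of $\Lie A$. By Proposition \ref{aux},
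$$(\partial^\mu u)(\gamma,0)\equiv0\pmod{p^S}\qquad\text{for all multi-indices }\mu.$$

Put $u_\mu(t)=(\partial^\mu u)(\gamma+e(t),\tilde e(t))$. With $\epsilon_j$ the $j$-th unit vector, the chain rule gives
$$\frac{\partial u_\mu}{\partial t_l}=\sum_{j=1}^g\frac{\partial z_j}{\partial t_l}\,u_{\mu+\epsilon_j}.$$
Here $\partial z_j/\partial t_l\in\Z_p[[t]]$, because $dz_j$ is the expansion of an invariant differential over $\Z_p$. By induction, $\tau!$ times the coefficient of $t^\tau$ in $u_0$ is a $\Z_p$-linear combination of the numbers $u_\mu(0)$. Moreover $v_p(\tau!)\leq|\tau|/(p-1)\leq T/X$. So the coefficients of $u_0$ in degree less than $T$ have valuation at least $S-T/X$. Finally, $h_\gamma(t)$ is the product of $u_0(t)$ with the $2L$-th power of the $i$-th coordinate of $x_\gamma(t)$, which lies in $\Z_p[[t]]$. This proves \eqref{small}.

The linear forms $D\ell_{\gamma,\tau}$ are integral on $\mathcal G$, and hence on $V_2\otimes\Z_p$. Take the $\rho_2$ forms that give the rows of $\Delta$, and evaluate them on the above basis. By \eqref{small}, the resulting determinant has valuation at least $\rho_1(S-T/X)$. The columns of $\Delta$ come from elements of $V_2$, so $\Delta$ is a $\Z_p$-multiple of this determinant.
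\end{proof}

\subsection{A multiplicity estimate}

The sections in $V_2$ have degree $2S$ on the fibres of $B$ but bounded degree on its base. A direct application of Proposition \ref{phil} would ignore this and lose a factor $S^g$. We avoid the loss by pulling back along an isogeny of $B$, which adds torsion points to the zero set.

\begin{proposition}\label{rank}
There is a constant $c_4$ with the following property. If
$$\min(L,R,S)\geq c_4,\qquad T\geq c_4S^{g+d},\qquad R^rT^g\geq c_4L^gS^d,$$
then $M$ has rank $\rho_2$.
\end{proposition}

\begin{proof}
Otherwise some non-zero $h\in V_2\otimes\C$ vanishes to order at least $T$ along $\{(v,\sigma(v))\}$ at all points of $\Gamma(nR)\times\{0\}$. Let $m=\lceil\sqrt S\,\rceil$, and pull $h$ back by the endomorphism $1\times[m]$ of $G=A\times B$. The map $[m]$ is affine linear on the fibres of $\pi$, and $[m]^*\LL\cong\LL^{m^2}$. So we obtain a non-zero element of
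$$H^0(A,\LL^{2L})\otimes H^0(A,\LL^{2m^2}\otimes\EE_{2m^2}).$$
For $c_4$ large it is given by a form of bidegree $(2L,2m^2)$ in the fixed embedding of Section \ref{models}. This form vanishes to order at least $T$ along
$$\ww=\{(mv,\sigma(v)):v\in\Lie A_\C\}$$
at all points of $\Gamma(nR)\times B[m]$. The group $B[m]$ maps isomorphically to $A[m]$, and so has $m^{2g}$ elements.

Apply Proposition \ref{phil} with $\Sigma=\Gamma(R)\times B[m]$ and $T'=\lfloor(T-1)/n\rfloor$. Writing $\mathcal H(H)$ for $\mathcal H(H;2L,2m^2)$, we get a connected subgroup $H\neq G$ with
\begin{equation}\label{obs}
T^\kappa\cdot\#\big((\Sigma+H)/H\big)\cdot\mathcal H(H)\ll L^gm^{2g+2d}.
\end{equation}
As $A$ is simple, $\pr_1(H)$ is $0$ or $A$. There are three cases.

\emph{Case 1: $\pr_1(H)=0$.} Then $\kappa=g$ and $H=0\times H_2$. If $\pi(H_2)=0$, then $H_2\subset U$ is torsion-free, so $\Sigma$ injects into $G/H$. If $\pi(H_2)=A$, then $\mathcal H(H)\geq m^{2g}$, and $\Gamma(R)\times\{0\}$ injects into $G/H$. Either way the left side of \eqref{obs} is at least $T^gR^rm^{2g}$. Hence $R^rT^g\ll L^gS^d$.

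\emph{Case 2: $\pr_1(H)=A$ and $\kappa\geq1$.} Then $\deg_{g,\dim H-g}(H)\geq1$, so $\mathcal H(H)\geq L^g$. Hence $T\ll S^{g+d}$.

\emph{Case 3: $\pr_1(H)=A$ and $\kappa=0$.} By Lemma \ref{dense}, $H$ contains
$$H_0=\{(m\pi(b),b):b\in B\}.$$
The map $(a,b)\mapsto a-m\pi(b)$ identifies $G/H_0$ with the simple abelian variety $A$. So $H=H_0$, and the image of $\Sigma$ in $G/H$ is $\Gamma(R)$. Each fibre of $\pr_1\colon H_0\to A$ consists of $m^{2g}$ cosets of $U$, so that $\deg_{g,d}(H_0)\geq m^{2g}$. It follows that $\mathcal H(H)\geq m^{2g}L^gm^{2d}$. Hence $R^r\ll1$.

For $c_4$ large enough, each of the three conclusions contradicts the hypotheses.
\end{proof}

\subsection{Choice of parameters and proof of Proposition \ref{main}}

Put
$$R=\big\lceil S^{d/(r+2g)}\big\rceil,\qquad T=c_5LR^2,$$
where $c_5$ is an integer with $c_5^g\geq c_4$. Then
$$R^rT^g=c_5^gL^gR^{r+2g}\geq c_4L^gS^d\qquad\text{and}\qquad T/X\ll R^2\ll S^{1-\theta}.$$
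Since $\theta>0$, we can choose $c_1$ so that $S\geq c_1$ implies $\min(R,S)\geq c_4$ and $T/X\leq S/2$. The remaining hypotheses of Proposition \ref{rank} hold once $X$ is large in terms of $S$.

Thus $DM$ has a non-zero minor $\Delta\in\OO_k$ of size $\rho_2$. By Proposition \ref{div},
$$\log|N_{k/\Q}(\Delta)|\geq\frac{\rho_1S}{2}\sum_{\pp\in\mathcal P(S,X)}\log p.$$
By Proposition \ref{size} and Hadamard's inequality,
$$\log|N_{k/\Q}(\Delta)|\ll\rho_2\big(\log\rho_2+LR^2+T\log S+O_S(1)\big).$$
For $X$ large in terms of $S$, the right side is $\ll\rho_2XR^2\log S$. Comparing the two estimates and using \eqref{ranks}, we obtain
$$\sum_{\pp\in\mathcal P(S,X)}\log p\ll\frac{XR^2\log S}{S}\ll XS^{-\theta}\log S.$$
This proves Proposition \ref{main}, and with it the results of Section 2. \qed

\end{document}
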